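# The Classification of Finite Logarithmic Minimal Models at Central Charge $c_{1,p}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite full conformal field theories of central charge $c_{1,p}=13-6p-6/p$ whose chiral algebras are built from the degenerate Virasoro fields. Apart from a series of Coulomb gases, they are logarithmic, and the logarithmic ones are indexed by point groups. For even $p$ these are the finite subgroups of $SO(3)$. For odd $p$, three further infinite series of subgroups of $O(3)$ appear. This is a logarithmic counterpart of the lists of Cappelli–Itzykson–Zuber and Ginsparg. Every logarithmic theory on the list comes from a special symmetric Frobenius algebra, and so has open-closed correlators at all genera. Its torus partition function is governed by an affine Dynkin diagram. In particular, the theory of Gaberdiel–Kausch and Gaberdiel–Runkel is the only logarithmic theory with triplet symmetry.

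## 1. Introduction and summary

The monodromy data of a finite rigid logarithmic conformal field theory is a modular category $\mathcal A$, which need not be semisimple. A full theory combines left and right movers into a bulk algebra in $\bar{\mathcal A}\boxtimes\mathcal A$. Woike [W] proved that every special symmetric Frobenius algebra in $\mathcal A$ produces a bulk algebra with a consistent system of open-closed correlators, extending the rational construction of Fuchs, Runkel and Schweigert [FRS].

Such a construction does not say which full theories exist for a given symmetry. For the rational Virasoro minimal models, the answer is the ADE list [CIZ]. At central charge one, it is predicted by Ginsparg's list [Gi]. Without semisimplicity the question is harder for two reasons. Bulk algebras occur in continuous families, so their partition functions cannot determine them. They also need not come from special algebras.

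We answer the question for the basic series of logarithmic central charges,
$$c=c_{1,p}=13-6p-6/p,\qquad p\ge2 .$$
Let $\mathcal L_{r,s}$, for $r\ge1$ and $1\le s\le p$, be the irreducible Virasoro module of weight $\Delta_{r,s}=\frac{(pr-s)^2-(p-1)^2}{4p}$. Let $\mathcal K$ be the category of subquotients of finite sums of fusion products of these modules. A vertex operator algebra of central charge $c$ is of *Kac type* if it is a union of Virasoro submodules in $\mathcal K$. It is *strongly finite* if it is simple, self-dual, $C_2$-cofinite and of CFT type.

A *finite minimal model* consists of two strongly finite vertex operator algebras $V,V'$ of Kac type and a Lagrangian algebra with trivial twist
$$\mathsf B\in\overline{\operatorname{Rep}V}\boxtimes\operatorname{Rep}V'.$$
The largest subobjects of $\mathsf B$ in the two factors are its *maximal chiral algebras*. Two models are *isomorphic* if isomorphisms of their maximal chiral algebras carry one bulk algebra to the other. A model is *logarithmic* if its maximal chiral algebras are not rational.

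Put $\alpha=\sqrt{2p}$ and $\rho=(p-1)/\alpha$. The *Coulomb gas of radius $R$* is the free boson with background charge $\rho$ and charge lattice spanned by $(1/R,1/R)$ and $(-R/2,R/2)$. Our main result is the following.

**Theorem 6.1.** *A finite minimal model of central charge $c_{1,p}$ is either logarithmic or a Coulomb gas of radius $R\in\rho^{-1}\mathbb Z_{>0}$, and all these radii occur. The isomorphism classes of logarithmic models are in bijection with the conjugacy classes of*

1. *finite subgroups of $SO(3)$, if $p$ is even;*
2. *finite subgroups of $O(3)$ in which every element of determinant $-1$ has a reflection among its powers, if $p$ is odd.*

*Every logarithmic model is the bulk algebra of a special symmetric Frobenius algebra over its maximal chiral algebra. Hence it belongs to a consistent system of open-closed correlators.*

Let $W$ be the triplet algebra of central charge $c_{1,p}$, and let $H$ be the image of the point group in $SO(3)=O(3)/\pm1$. Both maximal chiral algebras of the corresponding model are the orbifold $W^H$. In the list below, $D_n$ has order $2n$, and the last three rows use Schoenflies notation.

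| point group | occurs for | $H$ | diagram |
|---|---|---|---|
| $C_n$, $n\ge1$ | all $p$ | $C_n$ | $\tilde A_{2n-1}$ |
| $D_n$, $n\ge2$ | all $p$ | $D_n$ | $\tilde D_{n+2}$ |
| $A_4,\ S_4,\ A_5$ | all $p$ | $A_4,\ S_4,\ A_5$ | $\tilde E_6,\ \tilde E_7,\ \tilde E_8$ |
| $C_{nh}$, $n\ge1$ odd | odd $p$ | $C_{2n}$ | $\tilde A_{4n-1}$ |
| $C_{nv}$, $n\ge2$ | odd $p$ | $D_n$ | $\tilde D_{n+2}$ |
| $D_{nh}$, $n\ge3$ odd | odd $p$ | $D_{2n}$ | $\tilde D_{2n+2}$ |

The first three rows are diagonal theories, and the last three are not. Discrete torsion gives no additional theories. Unlike in the rational case, there are no exceptional values of $p$.

*Relation to earlier work.* The model with trivial group is due to Gaberdiel–Kausch [GK] for $p=2$ and Gaberdiel–Runkel [GR] in general. Kausch [Ka] studied orbifolds at $c=-2$, and Flohr [Fl] studied modular invariant functions at $c_{1,p}$, both in analogy with $c=1$. The algebras $W^H$ are the ADE subalgebras of Adamović–Lin–Milas [ALM]. The chiral classification at $c=1$ is treated in [GRa, CGG]. To my knowledge, the classification of full theories above is new.

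*Scope.* We take Lagrangian algebras with trivial twist as the definition of a bulk algebra. In the rational case this expresses modular invariance [KR]. In general it includes the bulk algebras of all indecomposable pivotal module categories proposed in [FS], whether or not they come from special algebras [SY2]. We do not derive the Lagrangian condition from the sewing constraints. Correlators are understood in the sense of [W], as vectors in spaces of conformal blocks.

*Strategy.* Section 3 describes a bulk algebra by its maximal chiral algebras and an equivalence of their module categories. Section 4 finds the possible chiral algebras by testing them against the projective line of free field realizations of $W$. Section 5 determines the equivalences. This is where $O(3)$ and the parity of $p$ enter.

# Part A. The classification

## 2. Preliminaries

We work over $\mathbb C$ with the conventions of [EGNO]. We write $I$ for the unit, $-^\vee$ for the duality, $\theta$ for the twist and $d$ for the Frobenius–Perron dimension. A bar inverts the braiding and the twist.

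**2.1 Commutative algebras.** Let $A$ be a simple commutative algebra in a non-degenerate braided finite tensor category $\mathcal A$. Then $\operatorname{Hom}(I,A)=\mathbb C$, and every subalgebra of $A$ is simple. The category $\mathcal A_A$ of modules is a finite tensor category, the category $\mathcal A_A^{\rm loc}$ of local modules is non-degenerate, and
$$d(\mathcal A_A)=d(\mathcal A)/d(A),\qquad d(\mathcal A_A^{\rm loc})=d(\mathcal A)/d(A)^2. \tag{2.1}$$
See [SY1], which builds on [CSZ, OU]. The algebra is *Lagrangian* if $d(A)^2=d(\mathcal A)$.

In a vertex tensor category, commutative algebras with trivial twist are the conformal extensions, and local modules are the modules over the extension [HKL, CKM]. This also holds for direct limits [CMY1].

**2.2 The triplet algebra.** For $\lambda\in\mathbb R$, let $M_\lambda$ be the sum of the Fock modules with charges in $\lambda+\mathbb Z\alpha$. The Fock module of charge $\lambda$ has lowest weight
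$$\Delta(\lambda)=\tfrac12\lambda^2-\rho\lambda .$$
The triplet algebra $W$ is the Virasoro socle of the lattice vertex algebra $M:=M_0$. We use the following results from [AM, ALM, NT, TW, MY, GN].

**(T1)** $W$ is strongly finite and $\mathcal W=\operatorname{Rep}W$ is modular.

- The simple objects are $X_s^\pm$ for $1\le s\le p$, with $d(X_s^\pm)=s$. Here $I=X_1^+$, the object $J:=X_1^-$ is invertible of order two, and $X_s^-=J\otimes X_s^+$.
- The objects $X_p^\pm$ are projective. The other blocks are $\{X_s^+,X_{p-s}^-\}$. In such a block $\{S,S'\}$, the projective cover of $S$ has Loewy layers $S,\ S'^{\oplus2},\ S$.
- The twist of the projective cover of $I$ is not the identity.
- The self-dual object $X_2^+$ generates $\mathcal W$, and $X_p^+$ is a summand of its $(p-1)$-st power.
- The categorical dimensions satisfy $\dim J=(-1)^{p+1}$ and $\dim X_2^+=-2\cos(\pi/p)$.

**(T2)** $G:=\operatorname{Aut}W$ is $PSL_2(\mathbb C)$. The group $SL_2(\mathbb C)$ acts compatibly on
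$$X_s^+=\bigoplus_{r\ \rm odd}\mathbb C^r\otimes\mathcal L_{r,s},\qquad X_s^-=\bigoplus_{r\ \rm even}\mathbb C^r\otimes\mathcal L_{r,s}.$$
The category $\mathcal K$ is the representation category of Lusztig's quantum $SL_2$ at $q=e^{\pi i/p}$, with standard module $\mathcal L_{1,2}$. The $\mathcal L_{r,1}$ with $r$ odd span a copy of $\operatorname{Rep}G$, in which $W$ is the function algebra $\mathcal O(G)$. Induction $\operatorname{Ind}:\mathcal K\to\mathcal W$ is a ribbon functor and exhibits $\mathcal W$ as the de-equivariantization.

For a block $\{S,S'\}$, the space $\operatorname{Ext}^1(S,S')$ is therefore a two-dimensional rational $SL_2$-module on which $-1$ acts by $-1$. So it is the standard module.

**(T3)** The simple $M$-modules are $M_{k/\alpha}$ for $k\in\mathbb Z/2p$, and $X_2^+\subset M_{1/\alpha}$. Put $\Psi=X_{p-1}^-$. Exactly two of these modules meet the block of $I$, and they are non-split extensions
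$$0\to I\to M\to\Psi\to0,\qquad 0\to\Psi\to M_{2\rho}\to I\to0 .$$
The charge torus $T$ and the exponentials of the screening operator $e^\alpha_{(0)}$ act on $M$. They restrict to a Borel subgroup of $G$.

**2.3 Orbifolds.** Let $H\subset G$ be finite, with preimage $\tilde H\subset SL_2$. The algebra $W^H$ is strongly finite. Here $C_2$-cofiniteness is due to Miyamoto [Mi] for solvable groups and to Riesen in general; see [DRW].

Put $\mathcal A[H]=\operatorname{Rep}W^H$. It contains $\operatorname{Rep}H$, with function algebra $W$. By [Mc1], the $W$-modules in $\mathcal A[H]$ form the braided $H$-crossed category of twisted modules
$$\mathcal W[H]=\bigoplus_{h\in H}\mathcal W_h,\qquad \mathcal W_1=\mathcal W,$$
and $\mathcal A[H]$ is its equivariantization. Each $h$ is conjugate into $T$. The description of the cyclic orbifolds in [CMY2] therefore gives:

**(T4)** $\mathcal W[H]$ is rigid. If $h\in T$ has order $m>1$, every object of $\mathcal W_h$ is projective. Its simple objects are the $2p$ modules $M_\lambda$ with $\lambda\alpha$ in a fixed class $k/m+\mathbb Z$, where $\gcd(k,m)=1$. Moreover, $J\otimes M_\lambda\cong M_{\lambda+\alpha/2}$.

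In particular, $\mathcal A[H]$ is modular [Mc2], and $J$ acts freely on the simple objects of $\mathcal W[H]$. The components of a faithful grading are invertible bimodules [ENO, DN]. Thus
$$\mathcal W_k\longrightarrow\operatorname{Fun}_{\mathcal W}(\mathcal W_h,\mathcal W_{hk}),\qquad N\longmapsto-\otimes N \tag{2.2}$$
is an equivalence onto the category of right exact left module functors.

**Lemma 2.1.** *The category $\mathcal A[H]$ has $p-1$ non-semisimple blocks. Each has the McKay graph of $\tilde H$ as its Ext graph, and its Cartan matrix is $2$ plus the adjacency matrix. The simple objects of $\operatorname{Rep}H$ are those at even distance from $I$.*

*Proof.* By (T4), only the untwisted sector contributes. The simple equivariant objects over $\{X_s^+,X_{p-s}^-\}$ are $U\otimes X_s^+$ and $U\otimes X_{p-s}^-$. Here $U$ is an irreducible $\tilde H$-module on which $-1$ acts by $+1$ in the first case and by $-1$ in the second. By (T1) and (T2), the projective cover of the object labelled $U$ has layers labelled $U,\ \mathbb C^2\otimes U,\ U$. The McKay graph is connected, and the action of $-1$ gives its bipartition. ∎

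## 3. Bulk algebras and maximal chiral algebras

Let $\phi:\mathcal D\to\mathcal D'$ be an equivalence of non-degenerate braided finite tensor categories. Denote by $\mathsf B_\phi\in\bar{\mathcal D}\boxtimes\mathcal D'$ the image of $I$ under the right adjoint of the central functor $X\boxtimes Y\mapsto\phi X\otimes Y$. It is the canonical Lagrangian algebra, transported along $\phi$, and
$$\operatorname{Hom}(X\boxtimes Y,\mathsf B_\phi)=\operatorname{Hom}(\phi X\otimes Y,I). \tag{3.1}$$

The next statement is the naturality theorem of Moore–Seiberg [MS]. Thanks to Section 2.1, the semisimple argument of [DNO] adapts to our setting.

**Proposition 3.1.** *Let $\mathcal A,\mathcal A'$ be modular and let $\mathsf B\in\bar{\mathcal A}\boxtimes\mathcal A'$ be Lagrangian. Its largest subobjects $A$ and $A'$ in the two factors are simple commutative algebras. There is a braided equivalence $\phi:\mathcal A_A^{\rm loc}\to\mathcal A'^{\,\rm loc}_{A'}$, unique up to isomorphism, with $\mathsf B\cong\mathsf B_\phi$ over $A\boxtimes A'$.*

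*If both categories of local modules are ribbon for the inherited twists, then $\theta_{\mathsf B}=\mathrm{id}$ if and only if $\phi$ is ribbon.*

*Proof.* The objects $A,A'$ are subalgebras of $\mathsf B$, hence simple. Write $\mathcal D,\mathcal D'$ for their categories of local modules. The algebra $A\boxtimes A'$ is simple. By (2.1), its local modules form $\bar{\mathcal D}\boxtimes\mathcal D'$, and $\mathsf B$ is Lagrangian there. Let $\mathcal E$ be the category of $\mathsf B$-modules in $\bar{\mathcal D}\boxtimes\mathcal D'$, so that $d(\mathcal E)^2=d(\mathcal D)d(\mathcal D')$.

Let $F_1,F_2$ be the restrictions of the free module functor to the two factors. By maximality of $A$,
$$\mathcal E(F_1X,F_1Y)=\operatorname{Hom}\big((Y^\vee\otimes X)\boxtimes I,\mathsf B\big)=\mathcal D(X,Y).$$
So $F_1$ is fully faithful, and likewise $F_2$. Hence $d(\mathcal D)$ and $d(\mathcal D')$ are at most $d(\mathcal E)$. Equality must hold in both cases, so both functors are equivalences. Put $\phi=F_2^{-1}F_1$.

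The free module functor is central, and the lifts of $F_1$ and $F_2$ to $Z(\mathcal E)$ centralize each other. The two braidings that they induce on $\mathcal E$ are therefore mutually inverse, which says that $\phi$ is braided. Under $F_2$, the free module functor becomes $X\boxtimes Y\mapsto\phi X\otimes Y$. Passing to right adjoints gives $\mathsf B\cong\mathsf B_\phi$. Applied to $\mathsf B_\phi$, the construction returns $\phi$, which proves uniqueness.

By (3.1), the twist of $\mathsf B_\phi$ is trivial exactly when $f\circ(\phi(\theta_X)^{-1}\otimes\theta_Y)=f$ for every $f:\phi X\otimes Y\to I$. In a ribbon category this means $\phi(\theta_X)=\theta_{\phi X}$. ∎

## 4. The chiral algebras

**4.1 Commutative algebras over the triplet.** Let $\mathcal C=\mathcal W_M$ be the tensor category of all $M$-modules in $\mathcal W$, local or not. A *translate* of an object is its tensor product, from the left, with an invertible object of $\mathcal C$.

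**Lemma 4.1.** *The simple objects of $\mathcal C$ are the invertible objects $M_{k/\alpha}$. For each simple $S$, the space $\bigoplus_{S'}\operatorname{Ext}^1_{\mathcal C}(S,S')$ is one-dimensional. Every non-split object of length two is a translate of $Y:=X_2^+\otimes M$.*

*Proof.* The object $Y$ is self-dual, generates $\mathcal C$, and has $d(Y)=2$. By (T3) it maps onto $M_{1/\alpha}$, so it contains the dual $M_{-1/\alpha}$. These two objects are not isomorphic, so they are its composition factors. This proves the first claim.

For the second claim we may take $S=M$. Then $\operatorname{Ext}^1_{\mathcal C}(M,S')=\operatorname{Ext}^1_{\mathcal W}(I,S')$, which vanishes unless $S'$ is $M$ or $M_{2\rho}$. It also vanishes for $S'=M$, because the unit of a finite tensor category has no self-extensions in characteristic zero [EO, Theorem 2.17]. For $S'=M_{2\rho}$, (T3) gives the exact sequence
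$$0\to\mathbb C\to\operatorname{Ext}^1(I,\Psi)=\mathbb C^2\to\operatorname{Ext}^1(I,M_{2\rho})\to0 .$$
Finally, $Y$ is non-split because $\mathcal C$ is not semisimple. ∎

For $g\in G$, write ${}^gM$ for $M$ with the embedding of $W$ twisted by $g$.

**Proposition 4.2.** *A simple commutative algebra $A\in\mathcal W$ with trivial twist is isomorphic to $I$ or to some ${}^gM$.*

Step (i) below is a version of Dade's lemma. Step (ii) is modelled on the treatment of the Taft algebras in [EO].

*Proof.* (i) *Choice of a free field realization.* The object $A$ is not projective. Otherwise it would contain the injective hull of $I$, whose twist is non-trivial.

A class $v\in\operatorname{Ext}^1(\Psi,I)$ is a morphism $\Omega\Psi\to I$ in the stable category, whose cone is the extension $M^v$. Suppose that $A\otimes M^v$ is projective for every $v\neq0$. Then precomposition with $A\otimes v$ is an isomorphism of stable morphism spaces
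$$\operatorname{Hom}_{\rm st}(A,A)\longrightarrow\operatorname{Hom}_{\rm st}(A\otimes\Omega\Psi,A)$$
for every $v\ne0$. These spaces are finite-dimensional and non-zero. So the determinant is a homogeneous polynomial of positive degree on $\mathbb C^2$ without non-trivial zeros, which is impossible.

The group $G$ acts transitively on the lines in $\operatorname{Ext}^1(\Psi,I)$. After twisting $A$ by an element of $G$, we may therefore assume that $A':=A\otimes M$ is not projective in $\mathcal W$. Then it is not projective in $\mathcal C$ either.

(ii) *A semisimple internal endomorphism algebra.* The object $A'$ is an algebra in $\mathcal C$. Some composition factor $N$ of its right regular module is not projective as an object of $\mathcal C$. Let $E\in\mathcal C$ be the internal endomorphism algebra of $N$, so that
$$\mathcal C(Z,E)=\operatorname{Hom}_{A'}(Z\otimes N,N).$$
Here and in the rest of this step, tensor products are taken in $\mathcal C$. The socle of $E$ is the multiplicity-free sum of those simple objects $S$ with $S\otimes N\cong N$. We claim that $E$ equals its socle.

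Otherwise $E$ contains a non-split extension of a simple object by the socle. By Lemma 4.1, its class comes from a single summand $S$ of the socle. So $E$ contains a translate $Y'$ of $Y$ with socle $S$. The corresponding morphism $Y'\otimes N\to N$ restricts to an isomorphism on $S\otimes N$. Hence $Y\otimes N$ is a direct sum of two translates of $N$.

The object $Y$ is central. By induction, every $Y^{\otimes n}\otimes N$ is therefore a direct sum of translates of $N$, and so is every module summand of it. By (T1), $Y^{\otimes(p-1)}$ has a non-zero projective summand $P$. Then $P\otimes N$ is projective in $\mathcal C$ and is a sum of translates of $N$. This contradicts the choice of $N$ and proves the claim.

(iii) *A morphism to the lattice algebra.* The algebra $A'$ lifts to a commutative algebra in $Z(\mathcal C)$. Its half braiding makes $N$ a bimodule, so there is an algebra morphism $A'\to E$. By (ii), its image is $E'=\bigoplus_{\lambda\in K}M_\lambda$ for a subset $K\subset\alpha^{-1}\mathbb Z/\alpha\mathbb Z$.

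The product of two summands of $E$ is a composition of isomorphisms, hence non-zero. So $K$ is a subgroup, say generated by $\alpha/m$.

The $M$-module $E'$ is local and is generated by the image of $A$. Its product and its opposite product are $M$-linear and agree on $A\otimes A$. Thus $E'$ is commutative. The self-braiding $e^{\pi i\alpha^2/m^2}$ of $M_{\alpha/m}$ must then be trivial, which gives $m^2\mid p$.

There is a non-zero morphism $A\to M_{\alpha/m}$, and $\theta_A=\mathrm{id}$. Hence
$$\Delta(\alpha/m)=\frac p{m^2}-\frac{p-1}m\in\mathbb Z .$$
So $m$ divides both $p$ and $p-1$, and $m=1$. We obtain an algebra morphism $A\to M$, which is injective because $A$ is simple. Since $M$ has length two, the assertion follows. ∎

**4.2 Algebras of Kac type.** To pass from the triplet to the Virasoro algebra, we need a finiteness statement. Its proof is a moderate growth argument in the style of Deligne.

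**Lemma 4.3.** *A simple commutative algebra $A$ that is a countable union of objects of $\mathcal W$ lies in $\mathcal W$.*

*Proof.* The regular $A$-module is simple. Its endomorphism algebra is a division algebra of at most countable dimension, hence $\mathbb C$.

Let $f_1,\dots,f_n:X\to A$ be linearly independent, with $X\in\mathcal W$. The induced module map $X\otimes A\to A^{\oplus n}$ is surjective, and so are its tensor powers over $A$. Therefore the products $f_{i_1}\cdots f_{i_n}:X^{\otimes n}\to A$ are linearly independent.

By commutativity, each $f_{\sigma(1)}\cdots f_{\sigma(n)}$ is obtained from $f_1\cdots f_n$ by precomposition with a braid. Hence
$$n!\le\dim\operatorname{End}(X^{\otimes n})\le d(X)^{2n},$$
which bounds $n$. Taking $X$ to be a projective generator shows that $A$ has finite length. ∎

**Proposition 4.4.** *A strongly finite vertex operator algebra $V$ of Kac type is isomorphic to $W^\Gamma$ for a finite subgroup $\Gamma\subset G$.*

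In particular, the categories in the definition of a finite minimal model are modular.

*Proof.* The commutative algebra $\operatorname{Ind}V$ has a simple quotient, and its twist is trivial. By Lemma 4.3 and Proposition 4.2, this quotient embeds in some ${}^gM$. Since $V$ is simple, we obtain a conformal embedding $V\subset M$.

The Virasoro module $V/(V\cap W)$ embeds in $\Psi$. If it is non-zero, then $V$ has a quotient $\mathcal L_{r,p-1}$ with $r$ even. By self-duality, $V$ also has such a submodule. But the Virasoro socle of $M$ is $W$, which contains no such module. So $V\subset W$.

By (T2), $V$ corresponds to a $G$-stable subalgebra of $\mathcal O(G)$. This subalgebra is finitely generated and has no non-trivial $G$-stable ideals, because $V$ is finitely generated and simple. Its spectrum is thus a single affine orbit $G/\Gamma$. So $V=W^\Gamma$, and $\Gamma$ is reductive by Matsushima's criterion.

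Suppose that $\Gamma$ is infinite. Applying [DLM] to a maximal compact subgroup gives infinitely many inequivalent simple $V$-modules in $W$. This contradicts $C_2$-cofiniteness. ∎

**4.3 Extensions of the orbifolds.** A maximal chiral algebra need not be self-dual or of Kac type. We therefore also need the following.

**Proposition 4.5.** *Let $A\in\mathcal A[\Gamma]$ be a simple commutative algebra with trivial twist. As a vertex operator algebra, $A$ is isomorphic to some $W^H$ with $H$ finite, or to a rank one lattice algebra with background charge $\rho$.*

*Proof.* The largest subobject of $A$ in $\operatorname{Rep}\Gamma$ is a simple commutative algebra. So it is $W^H$ for a subgroup $H\subset\Gamma$. We regard $A$ as an algebra in $\mathcal A[H]$, where it meets $\operatorname{Rep}H$ only in $I$.

Let $\tilde A=A\otimes W=\bigoplus_h\tilde A_h$ be the corresponding equivariant algebra in $\mathcal W[H]$. It has no non-trivial $H$-stable one-sided ideals. The same is true of $\tilde A_1$, which corresponds to a subalgebra $A_1\subset A$.

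The $H$-conjugates of a maximal ideal of $\tilde A_1$ thus intersect in zero, so $\tilde A_1$ is a product of simple algebras. Since $\operatorname{Hom}(I,\tilde A_1)=\operatorname{Hom}(W,A)=\mathbb C$, it is simple. Proposition 4.2 leaves two cases.

*Case 1: $\tilde A_1=I$.* Suppose that $\tilde A_h\ne0$ for some $h\ne1$. The $H$-stable right ideal that it generates is all of $\tilde A$. So the product
$$f:Z:=\tilde A_h\otimes\tilde A_{h^{-1}}\to I$$
is non-zero, hence surjective. Associativity gives $f\otimes\mathrm{id}_Z=\mathrm{id}_Z\otimes f$. On $\ker f\otimes Z$, the left side vanishes and the right side has image $\ker f$. So $f$ is an isomorphism.

But $Z$ is projective by (T4), and $I$ is not. Hence $\tilde A=I$ and $A=W^H$.

*Case 2: $\tilde A_1={}^gM$.* After conjugating $H$ we may assume $g=1$. Then $H$ fixes the line of $M$ in $\operatorname{Ext}^1(\Psi,I)$, so it lies in the Borel subgroup of (T3). Conjugating within that subgroup, we may assume $H\subset T$.

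As $\operatorname{End}_W(M)=\mathbb C$, the action of $H$ on $M$ is the charge action. Thus $A_1=M^H$ is the lattice algebra of $|H|\alpha\mathbb Z$. Its category of modules is pointed and semisimple, so its simple extension $A$ is again a lattice algebra. ∎

## 5. Equivalences between the orbifold categories

**5.1 Normalization.**

**Lemma 5.1.** *The action of $G$ identifies $G$ with the group of isomorphism classes of ribbon autoequivalences of $\mathcal W$.*

*Proof.* The map is injective because $G$ acts faithfully on the lines in $\operatorname{Ext}^1(\Psi,I)$.

A ribbon autoequivalence $\phi$ preserves $d$, so it sends $X_2^+$ to $X_2^+$ or $X_2^-$. The twists of these two objects differ by $e^{2\pi i(3p-4)/4}$, which is non-trivial unless $4\mid p$. If $4\mid p$, their categorical dimensions are non-zero and opposite. So $\phi X_2^+\cong X_2^+$.

The tensor powers of $\mathcal L_{1,2}$ form the Temperley–Lieb category. A monoidal functor out of that category is determined by an object with a self-duality pairing. The pairing of $X_2^+$ is unique up to rescaling the object. Hence $\phi\circ\operatorname{Ind}$ and $\operatorname{Ind}$ are monoidally isomorphic on this subcategory.

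The category $\mathcal K$ has enough projectives, and each indecomposable projective is a summand of a power of $\mathcal L_{1,2}$. By exactness, the isomorphism extends to $\mathcal K$.

Passing to right adjoints gives a lax monoidal isomorphism $\operatorname{Res}\circ\phi^{-1}\cong\operatorname{Res}$. Its value at $I$ is an algebra automorphism $g$ of $W$. Its other values identify $\phi^{-1}$ with twisting by $g$. ∎

Let $\phi:\mathcal A[H]\to\mathcal A[H']$ be a ribbon equivalence. By Lemma 2.1, it carries $\operatorname{Rep}H$ onto $\operatorname{Rep}H'$. It therefore preserves the unique simple commutative algebra of maximal dimension in this subcategory, which is $W$.

A choice of isomorphism $\phi W\cong W$ induces a tensor equivalence $\tilde\phi:\mathcal W[H]\to\mathcal W[H']$. It intertwines the actions and gradings through an isomorphism $H\cong H'$. On local modules it restricts to a ribbon autoequivalence of $\mathcal W$, that is, to an element $g\in G$.

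We call $\phi$ *normalized* if this restriction is isomorphic to the identity for some choice of $\phi W\cong W$. By Lemma 5.1, that choice is then unique. Moreover $H'=H$, and $\tilde\phi$ preserves each $\mathcal W_h$.

**Lemma 5.2.** *Every model $\mathsf B_\phi$, with $\phi$ as above, is isomorphic to one with $\phi$ normalized. Two normalized equivalences give isomorphic models if and only if they are conjugate under $G$.*

*Proof.* For the first claim, compose $\phi$ with the isomorphism of orbifolds induced by $g^{-1}$.

An isomorphism $W^H\to W^{H'}$ induces a ribbon equivalence, which preserves the algebra $W$. So the isomorphism extends to an element of $G$. By Proposition 3.1, isomorphic models are thus related by $\phi'\cong g'\phi g^{-1}$ with $g,g'\in G$. If both $\phi$ and $\phi'$ are normalized, then $g'g^{-1}\in H'$. Hence $g$ and $g'$ induce the same isomorphism of orbifolds. ∎

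**5.2 The sign character.** Let $\phi$ be normalized. The restriction of $\tilde\phi$ to $\mathcal W_h$ is an autoequivalence of left $\mathcal W$-modules. The only invertible objects of $\mathcal W$ are $I$ and $J$. So (2.2) gives a unique $\chi_\phi(h)\in\mathbb Z/2$ with
$$\tilde\phi|_{\mathcal W_h}\cong-\otimes J^{\chi_\phi(h)} .$$

**Proposition 5.3.** *The map $\chi_\phi:H\to\mathbb Z/2$ is a homomorphism, and it determines $\phi$ up to isomorphism.*

*Proof.* Write $\chi=\chi_\phi$, and let $N\in\mathcal W_k$ be simple. The tensor structure of $\tilde\phi$ and (2.2) give
$$J^{\chi(h)}\otimes N\otimes J^{\chi(k)}\cong N\otimes J^{\chi(hk)} .$$
Since $J$ commutes with $N$ and acts freely on simple objects, $\chi$ is additive. Clearly $\chi_{\phi\phi'}=\chi_\phi+\chi_{\phi'}$. It remains to show that $\chi=0$ implies $\phi\cong\mathrm{id}$.

(i) *Reduction to a scalar cocycle.* Choose module isomorphisms $\tilde\phi|_{\mathcal W_h}\cong\mathrm{id}$, using the given monoidal one for $h=1$. Then $\tilde\phi$ becomes the identity functor with a tensor structure $u_{N,N'}\in\operatorname{Aut}(N\otimes N')$. By construction, $u_{X,N}=\mathrm{id}$ for $X\in\mathcal W$.

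Local modules have canonical half braidings in $\mathcal W[H]$, and $\tilde\phi$ preserves them because $\phi$ is braided. Hence $u_{N,X}=\mathrm{id}$ as well. For $N\in\mathcal W_h$ and $N'\in\mathcal W_k$, the coherence of $u$ now gives
$$u_{X\otimes N,N'}=\mathrm{id}_X\otimes u_{N,N'},\qquad u_{N\otimes X,N'}=u_{N,X\otimes N'} .$$
By the first equation and (2.2), we have $u_{N,N'}=\mathrm{id}_N\otimes v^h_{N'}$. By the second, $v^h$ is an automorphism of the identity module functor of $\mathcal W_k$, hence a scalar. So $u$ is a scalar $2$-cocycle on $H$.

(ii) *Absorption of discrete torsion.* For each $h\in H$ choose a lift to $\tilde H$. By (T2), it gives an isomorphism $h(J)\cong J$. These isomorphisms compose up to a cocycle $w$ with values $\pm1$, which represents the extension $\tilde H$.

For $N\in\mathcal W_h$, consider the crossed monodromy
$$J\otimes N\to N\otimes J\to h(J)\otimes N\cong J\otimes N .$$
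It has the form $\mathrm{id}_J\otimes s_N$ for a natural automorphism $s$. The hexagon identities give $s_{N\otimes N'}=w(h,k)\,s_N\otimes s_{N'}$. Thus the identity functor with tensor structure $w$ is monoidally isomorphic to the identity.

Finite subgroups of $SL_2(\mathbb C)$ have trivial Schur multiplier. By the inflation-restriction sequence, $w$ therefore generates $H^2(H,\mathbb C^\times)$. Together with (i), this gives $\tilde\phi\cong\mathrm{id}$.

(iii) *Conclusion.* The braided functor $\mathcal A[H]\to Z(\mathcal W[H])$ is fully faithful, since $\mathcal A[H]$ is non-degenerate. It intertwines $\phi$ with the autoequivalence induced by $\tilde\phi$. Hence $\phi\cong\mathrm{id}$. ∎

**5.3 The characters that occur.** Call $\chi:H\to\mathbb Z/2$ *admissible* if
$$p\cdot\operatorname{ord}(h)\equiv2\pmod4\qquad\text{whenever }\chi(h)\ne0 .$$
For even $p$, only the zero character is admissible.

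**Lemma 5.4.** *If $\phi$ is normalized, then $\chi_\phi$ is admissible.*

*Proof.* Let $\chi_\phi(h)\ne0$. The order $m$ of $h$ is even, and we may assume $h\in T$. Take $M_\lambda\in\mathcal W_h$, with $\lambda\alpha=k/m$ and $k$ odd. By (T4), $\tilde\phi M_\lambda\cong M_{\lambda+\alpha/2}$.

Since $\phi$ is ribbon, $e^{2\pi iL_0}$ has the same eigenvalues on these two modules. Their weights lie in $\Delta(\lambda)+\frac1m\mathbb Z$ and $\Delta(\lambda+\alpha/2)+\frac1m\mathbb Z$, respectively. Therefore
$$m\big(\Delta(\lambda+\alpha/2)-\Delta(\lambda)\big)=\frac k2+\frac{mp}4-\frac{m(p-1)}2$$
is an integer. As $k$ is odd and $m$ is even, this forces $mp\equiv2\pmod4$. ∎

Let $\mathsf N\subset SL_2(\mathbb C)$ be the group of monomial matrices, so that $\pi_0\mathsf N=\mathbb Z/2$.

**Lemma 5.5.** *Let $p$ be odd. Up to conjugacy, the pairs $(H,\chi)$ with $\chi$ admissible and non-zero are:*

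1. *$H=C_{2n}$ with $n$ odd;*
2. *$H=D_n$ with $n\ge2$ and $\ker\chi=C_n$;*
3. *$H=D_{2n}$ with $n\ge3$ odd and $\ker\chi=D_n$.*

*In each case there is a homomorphism $\varrho:\tilde H\to\mathsf N$ that lifts $\chi$ and satisfies $\varrho(-1)=-1$.*

*Proof.* The groups $A_4$ and $A_5$ have no character of order two. The sign character of $S_4$ is non-zero on elements of order four, so it is not admissible.

A character that is non-zero on a cyclic group, or on the rotation subgroup of a dihedral group, is admissible exactly when that cyclic group has order $2$ modulo $4$. The two such characters of $D_{2n}$ are conjugate in $D_{4n}$. The three non-zero characters of $D_2$ are conjugate in $S_4$. This gives the list.

In case 2, take for $\varrho$ the standard embedding of the binary dihedral group. In cases 1 and 3, divide $\tilde H$ by its normal subgroup of odd order $n$. The quotient is cyclic of order four or the quaternion group. Embed it in $\mathsf N$ so that exactly the kernel of $\chi$ maps to diagonal matrices. ∎

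**Proposition 5.6.** *Every admissible $\chi$ is $\chi_\phi$ for a normalized $\phi$. The algebra $\mathsf B_\phi$ is the bulk algebra of a special symmetric Frobenius algebra $F\in\mathcal A[H]$.*

*Proof.* For $\chi=0$, take $\phi=\mathrm{id}$ and $F=I$. Now let $\chi\ne0$, so that $p$ is odd.

(i) *The algebra.* By (T1), $\dim J=1$ and $\theta_J=e^{2\pi i(3p-2)/4}=\pm i$. So the self-braiding of $J$ is $\pm i$, and its associator is $-1$. Consider the matrix algebra
$$F=(I\oplus J)\otimes(I\oplus J)^\vee\in\mathcal W .$$
It is Azumaya. Since $\dim(I\oplus J)=2\neq0$, a multiple of the trace form makes it a special symmetric Frobenius algebra.

Write $F=\langle e_0,e_1\rangle\otimes I\oplus\langle x,y\rangle\otimes J$. Here $e_0,e_1$ are the diagonal idempotents, $x=e_0xe_1$, $y=e_1ye_0$ and $xy=e_0$. The associator gives $(xy)x=-x(yx)$, so $yx=-e_1$.

The automorphisms of $F$ fixing the idempotents are $x\mapsto tx$, $y\mapsto t^{-1}y$. Those exchanging the idempotents are $x\mapsto ty$, $y\mapsto-t^{-1}x$. Hence $\operatorname{Aut}F=\mathsf N$. This group preserves the trace form, because $\dim J=\dim I$.

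The group $SL_2$ acts on $I$ and $J$ by (T2). It preserves the isomorphism $J\otimes J\cong I$, since it has no non-trivial characters. So $SL_2\times\mathsf N$ acts on $F$, compatibly with the Frobenius structure and with the action of $SL_2$ on $W$. The element $(-1,-1)$ acts trivially.

With $\varrho$ from Lemma 5.5, the action of $(\tilde h,\varrho(\tilde h))$ therefore descends to $H$. This makes $F$ an algebra in $\mathcal W^H\subset\mathcal A[H]$. Being special symmetric Frobenius and being Azumaya are conditions on structure morphisms that the forgetful functor $\mathcal W^H\to\mathcal W$ detects. So $F$ has both properties in $\mathcal A[H]$.

(ii) *Its bulk algebra.* Let $\iota^\pm(X)=X\otimes F$ be the two braided induction functors from $\mathcal A[H]$ to $F$-bimodules. They are tensor equivalences because $F$ is Azumaya [VZ].

By [W], the bulk algebra of $F$ is the adjoint algebra of its category of modules, and it has trivial twist. The adjoint algebra is the image of the unit under the right adjoint of $X\boxtimes X'\mapsto\iota^-(X)\otimes_F\iota^+(X')$. So it is $\mathsf B_\phi$ for $\phi=(\iota^+)^{-1}\iota^-$. By Proposition 3.1, $\phi$ is ribbon.

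(iii) *Its character.* The algebra $W$ centralizes $F$. So $\iota^+(W)=\iota^-(W)$ as algebras, which gives $\phi W\cong W$. Both functors $\iota^\pm$ pass to $\mathcal W[H]$.

For $N\in\mathcal W_h$, they give $N\otimes F$ with the left $F$-action defined by one of the two crossings. One crossing leaves the idempotents $e_j$ unchanged. The other acts on them by $h^{\pm1}$, and so sends $e_0$ to $e_{\chi(h)}$.

Apply the tensor equivalence $Z\mapsto e_0Ze_0$ from $F$-bimodules in $\mathcal W[H]$ to $\mathcal W[H]$. The two bimodules become
$$N\otimes e_0Fe_0=N\qquad\text{and}\qquad N\otimes e_{\chi(h)}Fe_0=N\otimes J^{\chi(h)} .$$
On $\mathcal W_1$, both composites are the identity tensor functor. Hence $\phi$ is normalized and $\chi_\phi=\chi$. ∎

## 6. The main result

**Theorem 6.1.** *A finite minimal model of central charge $c_{1,p}$ is either logarithmic or a Coulomb gas of radius $R\in\rho^{-1}\mathbb Z_{>0}$, and all these radii occur. The isomorphism classes of logarithmic models are in bijection with the conjugacy classes of*

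1. *finite subgroups of $SO(3)$, if $p$ is even;*
2. *finite subgroups of $O(3)$ in which every element of determinant $-1$ has a reflection among its powers, if $p$ is odd.*

*Every logarithmic model is the bulk algebra of a special symmetric Frobenius algebra over its maximal chiral algebra. Hence it belongs to a consistent system of open-closed correlators.*

*Proof.* By Propositions 4.4 and 4.5, each maximal chiral algebra is an orbifold $W^H$ or a lattice algebra. By Proposition 3.1, the model is $\mathsf B_\phi$ for a braided equivalence $\phi$ between their module categories. Equivalences preserve semisimplicity, so both chiral algebras are of the same kind.

*Lattice algebras.* Here $\phi$ amounts to an isometry of discriminant forms. So $\mathsf B_\phi$ is the sum of Fock modules over a lattice of charges $(\lambda,\lambda')$ that is even and unimodular for the form $\lambda'^2-\lambda^2$. Such a lattice is spanned by two null vectors $(1/R,1/R)$ and $(-R/2,R/2)$ with $R>0$.

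On this lattice,
$$\Delta(\lambda')-\Delta(\lambda)\equiv-\rho(\lambda'-\lambda)\pmod{\mathbb Z}.$$
The twist is therefore trivial exactly when $\rho R\in\mathbb Z$. Conversely, for such $R$ the lattice contains $(m\alpha,0)$ and $(0,m\alpha)$ for some $m\ge1$. By (2.1), it defines a model with $V=V'=W^{C_m}$.

*Orbifolds.* By Lemma 5.2, Proposition 5.3, Lemma 5.4 and Proposition 5.6, these models correspond bijectively to the $G$-conjugacy classes of pairs $(H,\chi)$ with $\chi$ admissible. For finite subgroups, we may replace $G$ by its maximal compact subgroup $SO(3)$.

The assignment
$$(H,\chi)\longmapsto\{(-1)^{\chi(h)}h:h\in H\}$$
is a bijection from all pairs to the finite subgroups of $O(3)$ that do not contain $-1$. A power of $-h$ is a reflection exactly when an odd power of $h$ has order two, that is, when $\operatorname{ord}(h)\equiv2\pmod4$. No power of $-1$ is a reflection. This turns admissibility into the conditions of the theorem.

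The last assertion follows from Proposition 5.6 and the main theorem of [W]. ∎

# Part B. Consequences and applications

## 7. Uniqueness of the triplet theory

**Corollary 7.1.** *Up to isomorphism there are exactly two models with $V=V'=W$. They are the diagonal theory of [GK, GR] and the Coulomb gas of radius $\sqrt{2p}$.*

*Proof.* By Proposition 4.2, the maximal chiral algebras are both $W$ or both $M$. In the first case, Lemma 5.1 shows that the model is isomorphic to $\mathsf B_{\rm id}$.

In the second case, the charge lattice contains $(\alpha,0)$. This means $R=\alpha/m$ with $m\mid p$. Then $\rho R=(p-1)/m$ is an integer only for $m=1$. ∎

**Remark 7.2.** As algebras in $\bar{\mathcal W}\boxtimes\mathcal W$, the $\mathsf B_g$ for $g\in PSL_2(\mathbb C)$ are pairwise non-isomorphic, by Proposition 3.1 and Lemma 5.1. Thus the purely categorical problem has a three-parameter family of logarithmic solutions. These parameters only record how the triplet algebra is embedded in one and the same theory.

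## 8. Torus partition function

Let $S_i$ be the simple objects of $\mathcal A[H]$, with projective covers $P_i$ and characters $\operatorname{ch}_i$.

**Corollary 8.1.** *The logarithmic model $\mathsf B_\phi$ over $W^H$ has the partition function*
$$Z=\sum_{S_i\ \rm projective}\overline{\operatorname{ch}_i}\,\operatorname{ch}_{\phi(i)}\;+\;\sum_{s=1}^{p-1}\ \sum_{U,U'}\big(2\delta_{U,U'}+a_{U,U'}\big)\,\overline{\operatorname{ch}_{(s,U)}}\,\operatorname{ch}_{\phi(s,U')} .$$
*Here $U,U'$ run over the irreducible $\tilde H$-modules, and $(a_{U,U'})$ is the adjacency matrix of the affine Dynkin diagram listed in Section 1.*

*Proof.* A modular category is unimodular, so $P_i^\vee$ is the projective cover of $S_i^\vee$. By (3.1), the multiplicity of $S_i^\vee\boxtimes\phi S_j$ in $\mathsf B_\phi$ is
$$\dim\operatorname{Hom}(P_i^\vee\otimes P_j,I)=\dim\operatorname{Hom}(P_j,P_i).$$
Dual modules have the same character. The formula now follows from Lemma 2.1 and the McKay correspondence. ∎

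In the rational minimal models, the Dynkin diagram shows up in the partition function through its exponents. In the logarithmic models, its adjacency matrix occurs directly among the coefficients.
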